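# On exact counterparts of Boussinesq solitary waves in elastic rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long longitudinal travelling waves in a circular hyperelastic rod within the full equations of nonlinear elastodynamics, allowing for pre-stretch and for a moving axisymmetric load on the lateral surface. For ordinary materials the Boussinesq soliton is in resonance with infinitely many Pochhammer–Chree modes. We prove that, nevertheless, every non-degenerate, even, analytic pulse of the steady forced Boussinesq-type equation is the leading term of an exact travelling wave of the full problem. The exact wave exists for a time which is exponentially long in the ratio of its width to the radius, and its ripples are exponentially small. This holds for all but three values of the Poisson ratio $\nu$. The resonances are absent precisely for $1-\sqrt3<\nu<-1/2$, and in this range we obtain solitary waves which exist for all time.

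## 1. Introduction

The theory of bulk strain solitons in rods is built on one-dimensional models. G.A. Nariboli and A. Sedov [1] obtained an equation of Korteweg–de Vries (KdV) type. Boussinesq-type equations were proposed by L.A. Ostrovsky and A.M. Sutin [2] and by A.M. Samsonov and A.V. Porubov (see [3]), and H.-H. Dai and X. Fan [4] developed an asymptotic reduction of the field equations.

F.E. Garbuzov, K.R. Khusnutdinova and I.V. Semenova [5] derived two forced Boussinesq-type equations for a loaded, pre-stretched Murnaghan rod, and asked how the model solitons compare with the full problem. F.E. Garbuzov, Y.M. Beltukov and K.R. Khusnutdinova [6] carried the expansion one order further and compared it with simulations. These derivations are formal. For a wave of strain $O(\delta^2)$ and width $O(\delta^{-1})$, they retain the effects which accumulate over times of order $\delta^{-3}$ and $\delta^{-5}$, respectively.

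We are not aware of a proof that the full problem has a travelling wave close to the model soliton. The obstacle is that the soliton is usually faster than shear waves and slower than dilatational waves. The steady equations then have both real and complex characteristics, so the centre manifold reduction used by A. Mielke [7] in elastostatics is not available.

A single resonance typically produces a solitary wave with small ripples, as in the work of J.T. Beale [8] and E. Lombardi [9]. Infinitely many resonances were treated by M.D. Groves and G. Schneider [10], who constructed modulating pulses of scalar quasilinear wave equations on exponentially long intervals (see also [11]). We take the form of our result from them. Their spatial dynamics has finitely many stable and unstable directions. The rod has infinitely many, as well as a nonlinear traction condition, and we use a different method.

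The aim of this paper is to replace the truncated expansions by exact solutions valid for times of order $\exp(\mathrm{const}/\delta)$. The key observation is that, for ordinary materials, every resonant mode has a group velocity below the speed of the soliton. This gives a positive-commutator estimate in the spirit of E. Mourre [12]. We combine it with a rescaled fixed-point argument of the kind used by G. Friesecke and R.L. Pego [13], and with the iteration of J. Moser [14].

## 2. Problem formulation

The rod occupies $\mathbb R\times D$, where $D$ is the unit disc, with Lagrangian coordinates $(x,y)$ and $r=|y|$. The radius, density and Young modulus are taken as units. The bar speed is then $c=1$, and the bulk speeds are given by $c_s^2=\mu$, $c_l^2=\lambda+2\mu$.

The stored energy $W(F)$ is isotropic, frame-indifferent and real-analytic near the stress-free state $F=I$. The Murnaghan energy is an example. We assume
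$$-1<\nu<\tfrac12,\qquad \nu\notin\{1-\sqrt3,\,-\tfrac12,\,0\}.$$

For a small pre-strain $\kappa$, let $F_\kappa$ be the diagonal deformation gradient with axial entry $1+\kappa$ and zero lateral stress. Put $\Pi=\mathbf e_x\otimes\mathbf e_x$, and define $\nu_\kappa$, $c_\kappa$, $\beta$ by
$$H_0=\mathrm{diag}(1,-\nu_\kappa,-\nu_\kappa),\qquad D^2W(F_\kappa)H_0=c_\kappa^2\Pi,\qquad \beta=D^3W(F_\kappa)[H_0,H_0,H_0].$$
Define $\alpha$ by the expansion $c_\kappa^2-\alpha k^2+O(k^4)$ of the squared phase speed of the lowest longitudinal mode. At $\kappa=0$ we have the classical value $\alpha=\nu^2/2$ [15], and $\beta$ is the coefficient of [5],
$$\beta_1=3+2l(1-2\nu)^3+4m(1+\nu)^2(1-2\nu)+6n\nu^2,$$
where $l,m,n$ are the Murnaghan moduli.

We look for a superimposed displacement $u=U\mathbf e_x+V\mathbf e_r$ depending on $r$ and $\xi=x-vt$, where $v^2=c_\kappa^2+\delta^2$. All vector and tensor fields are taken to be axisymmetric in this sense, that is, equivariant under $O(2)$. A field is called *reversible* if it is invariant under the reflection $\xi\to-\xi$. For $u$ this means that $U$ is odd and $V$ is even. Let
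$$\mathbb AH=D^2W(F_\kappa)H-c_\kappa^2H\Pi,\qquad \mathbb A^\delta H=\mathbb AH-\delta^2H\Pi,$$
$$Q(H)=DW(F_\kappa+H)-DW(F_\kappa)-D^2W(F_\kappa)H.$$
The full equations of motion and boundary conditions are
$$\operatorname{div}\Sigma=0,\qquad \Sigma\,\mathbf e_r=P\mathbf e_r+T\mathbf e_x\ \text{ at } r=1,\qquad \Sigma=\mathbb A^\delta\nabla u+Q(\nabla u).\tag{1}$$

We consider the tractions $P=\delta^4p(X)$, $T=\delta^5q'(X)$, where $X=\delta\xi$. For a strain $\delta^2f(X)$, the weak-traction models of [5] reduce at leading order to
$$f-\alpha f''-\tfrac12\beta f^2=2(\nu_\kappa p+q).\tag{2}$$
Here we do not expand the coefficients in $\kappa$.

Let $k_1$ be the smallest positive wavenumber at which a longitudinal mode of the unstretched rod has phase speed $c$. We put $k_1=\infty$ if there is none.

**Theorem.** *Fix $0<k_*<k_1$. There is $\kappa_0>0$ such that the following holds for $|\kappa|\le\kappa_0$. Let $f,p,q$ be real even functions which satisfy (2), are holomorphic for $|\operatorname{Im}X|<d$, and are $O(|X|^{-4})$ uniformly in every narrower strip. Assume that $1-\alpha\partial_X^2-\beta f$ has no even null function in $L^2$.*

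*(a) Let $0<\gamma<dk_*$, $\gamma'=\frac1{120}\min(\gamma,\,dk_*-\gamma)$ and $L=e^{\gamma'/\delta}$. For all sufficiently small $\delta>0$ there is a reversible $C^2$ displacement which satisfies (1) exactly for $|\xi|\le L$, and*
$$|\nabla u-\delta^2f(\delta\xi)H_0|\le \frac{C\delta^3}{1+\delta^2\xi^2}+Ce^{-\gamma/\delta}.\tag{3}$$

*(b) If $1-\sqrt3<\nu<-1/2$, then for all sufficiently small $\delta>0$ there is a reversible $C^2$ solution of (1) on the whole rod, with $\nabla u\in H^3(\mathbb R\times D)$ and $|\nabla u-\delta^2f(\delta\xi)H_0|\le C\delta^3$.*

Below, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(D)$ or $L^2(\mathbb R\times D)$, with the area of $D$ normalised to one. Constants $C$ are independent of $\delta$ and of the auxiliary parameters $\varepsilon,\Lambda$, unless indicated.

It is convenient to use the unknown $z=(e,w)$, where $e(\xi)$ is the mean axial strain and $w$ has zero mean on each cross section:
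$$u=\mathbf e_x\int_0^\xi e\,d\xi+w,\qquad \nabla u=\mathcal Dz:=e\Pi+\nabla w.$$
We write $\mathcal D^*G=0$ if $(G,\mathcal D\varphi)=0$ for all compactly supported pairs $\varphi$. The field
$$G_\ell=P(I-\Pi)+T\,\mathbf e_x\otimes y-2\delta^4q\,\Pi$$
is divergence-free and carries the prescribed tractions. Hence (1) follows from
$$\mathcal D^*\big(\mathbb A^\delta H+Q(H)-G_\ell\big)=0,\qquad H=\mathcal Dz.\tag{4}$$
Axisymmetric test functions suffice, by averaging over $O(2)$.

## 3. Dispersive properties of the full problem

Let $V_0$ be the space of axisymmetric fields in $H^1(D)$ with zero mean. For $z\in\mathbb C\times V_0$ and a wavenumber $k$, put
$$H=\mathcal D_kz=e\Pi+ikw\otimes\mathbf e_x+\nabla_yw,\qquad \mathfrak a_k(z,\varphi)=(\mathbb A\mathcal D_kz,\mathcal D_k\varphi),$$
$$[z]_k=\sup_\varphi\frac{|\mathfrak a_k(z,\varphi)|}{\|\mathcal D_k\varphi\|},\qquad \mathcal E_k(z)=\operatorname{Re}\big(\mathbb AH,\ ikw\otimes\mathbf e_x-\tfrac12H\big).$$
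For $k\neq0$, $H=\nabla_ku$ is the gradient of the mode with profile $u=w+e\,\mathbf e_x/(ik)$. Since $ikw\otimes\mathbf e_x=H\Pi-\mathcal D_k(e,0)$, the flux $\mathcal E_k$ satisfies
$$\mathcal E_k(z)=\tfrac12k\,\partial_k(\mathbb A\nabla_ku,\nabla_ku)+O([z]_k\|H\|),\tag{5}$$
where the derivative is taken at fixed $u$.

The tensor $\nabla_y(V\mathbf e_r)$ is symmetric and $\mu,\lambda+\mu>0$. Therefore $(\mathbb A\nabla_yw,\nabla_yw)$ is coercive on $V_0$ for small $\kappa$, and
$$\mathfrak a_k(z,z)\ge C^{-1}\|H\|^2-C\big(|e|^2+k^2\|w\|^2\big).\tag{6}$$
By the standard regularity theory for the traction problem [16], the solution $w\in V_0$ of $(\mathbb A\nabla_yw,\nabla_y\varphi)=(G,\nabla_y\varphi)+(\mathbf g,\varphi)$, $\varphi\in V_0$, obeys
$$\|\nabla_yw\|_{H^{j+1}}\le C\big(\|G\|_{H^{j+1}}+\|\mathbf g\|_{H^j}\big),\qquad j=0,1,2.\tag{7}$$

**Lemma 1.** *Let $\kappa=0$, and let $j_n$ be the positive zeros of $J_1$. Call $k>0$ resonant if $\mathfrak a_k$ has a non-trivial kernel.*

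*(i) If $\nu>-1/2$, there is exactly one resonant $k$ in each interval $(j_n,j_{n+1})/\sqrt{1+2\nu}$, $n\ge1$, and there are no others. On each resonant mode $\mathcal E_k<0$.*

*(ii) If $1-\sqrt3<\nu<-1/2$, there are no resonances.*

*(iii) If $\nu<1-\sqrt3$, there is exactly one, and $\mathcal E_k$ is non-zero on its one-dimensional kernel.*

*Proof.* For a phase speed $s$, put $a^2=1-s^2/c_l^2$ and $b^2=s^2/c_s^2-1$. The regular solutions are
$$U=i[A_1I_0(akr)+A_2bJ_0(bkr)],\qquad V=A_1aI_1(akr)+A_2J_1(bkr).$$
Their tractions vanish when
$$2aI_1A_1+(1-b^2)J_1A_2=0,\qquad [(1-b^2)kI_0-2aI_1]A_1+2[bkJ_0-J_1]A_2=0,$$
where $I_j=I_j(ak)$ and $J_j=J_j(bk)$. Since $aI_1\ne0$, the kernel is at most one-dimensional. The determinant is non-zero where $J_1=0$. Elsewhere it equals $-aI_1J_1\mathcal F$, with
$$\mathcal F(k,s)=2(1+b^2)+\frac{(1-b^2)^2}{a^2}\,\Omega(iak)-4\Omega(bk),\qquad \Omega(x)=\frac{xJ_0(x)}{J_1(x)}=2-\sum_n\frac{2x^2}{j_n^2-x^2}.$$
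At $s=c$ we have $a^2=2\nu^2/(1-\nu)$, $b^2=1+2\nu$ and $\mathcal F(0,c)=0$.

A root with $\mathcal F_k\neq0$ continues to a smooth curve $k(s)$ with a smooth mode $u(s)$. Differentiating along this curve the quadratic form with $c^2$ replaced by $s^2$, we obtain at $s=c$, by (5),
$$\mathcal E_k\,k'(c)=c\,k^3\|u\|^2>0.\tag{8}$$
The same identity holds at other $s$, so $k'(s)$ never vanishes.

(i) For $c_s<s<c_l$, the series for $\Omega$ shows that $\mathcal F_k>0$. Hence there is exactly one root $k_n(s)$ between consecutive poles $j_n/b$ and $j_{n+1}/b$. For $s=c$ there is none before the first pole. As $s\downarrow c_s$, we have $b\to0$ and $k_n(s)\to\infty$. Thus $k_n'<0$, and (8) gives $\mathcal E_k<0$.

(ii), (iii) Now $b=i\hat b$ with $0<\hat b<a$, and
$$\mathcal F(k,c)=2k\big[(1-\nu)a\,g(ak)-2\hat b\,g(\hat bk)\big],\qquad g=I_2/I_1.$$
From $g'=1-3g/x-g^2$, the function $h=xg'/g=1-x^2/12+\dots$ satisfies
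$$xh'=h+3-h\sqrt{(h+3)^2+4x^2}.$$
It cannot decrease to zero, since $h'>0$ there. At a first zero of $h'$ we would have $h''<0$, which is impossible. So $h'<0$, and $g(ak)/g(\hat bk)$ decreases, with non-zero derivative, from $a/\hat b$ to $1$.

A root occurs when this ratio equals $2\hat b/((1-\nu)a)$. The identities
$$(1-\nu)a^2-2\hat b^2=2(1+\nu)^2,\qquad (1-\nu)^2a^2-4\hat b^2=-2(1+\nu)(\nu^2-2\nu-2)\tag{9}$$
show that this value lies in $(1,a/\hat b)$ exactly when $\nu<1-\sqrt3$. The root is then simple, and (8) applies. ∎

Let $\sigma=\pm1$ be the sign of the flux on the resonant modes. In case (ii) take $\sigma=1$.

**Lemma 2.** *Given $k_*>0$, there is $\eta>0$ such that, for small $|\kappa|$ and all $|k|\ge k_*$,*
$$\eta\|\mathcal D_kz\|^2\le\sigma\mathcal E_k(z)+C[z]_k^2.\tag{10}$$
*In case (ii) the flux term may be omitted.*

The proof is given in Appendix A.

Next, fix a finite $k^*\in(k_*,k_1)$. Define $\Gamma(k)G=\mathcal D_kz$, where $z$ solves $(\mathbb A^\delta\mathcal D_kz+G,\mathcal D_k\varphi)=0$ for all $\varphi$.

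**Lemma 3.** *For small $|\kappa|$ and $\delta>0$, $\Gamma(k)$ is well defined for $|k|\le k^*$. As operators on $L^2(D)$ and on $H^3(D)$,*
$$\Big\|\partial_k^j\Big(\Gamma(k)-\frac{(\,\cdot\,,H_0)H_0}{\delta^2+\alpha k^2}\Big)\Big\|\le C(\delta+|k|)^{-1-j},\qquad j=0,1,2.\tag{11}$$

*Proof.* Away from $k=0$, invertibility follows from (6), Lemma 1 and the Fredholm alternative. It persists for small $\kappa,\delta$, and (7) gives the bounds in $H^3$.

Near $k=0$ the form is coercive on $\{0\}\times V_0$. Hence there is a unique $\zeta=(1,w)$, analytic in $(k,\delta^2)$, which is orthogonal to that subspace with respect to the form. At the origin $\mathcal D_0\zeta=H_0$, because $\mathbb AH_0=0$. Eliminating $w$ gives
$$\Gamma=-\Delta^{-1}(\,\cdot\,,\mathcal D_k\zeta)\,\mathcal D_k\zeta+\text{an analytic operator},\qquad \Delta=(\mathbb A^\delta\mathcal D_k\zeta,\mathcal D_k\zeta).$$
The function $\Delta$ is real and even in $k$. At the origin $\Delta=0$ and $\partial\Delta/\partial(\delta^2)=-\|H_0\Pi\|^2=-1$. Its zeros describe the lowest dispersion branch. Therefore $\Delta=-\delta^2-\alpha k^2+O((\delta^2+k^2)^2)$, where $\alpha>0$ for small $\kappa$. This gives (11). ∎

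## 4. Derivation of a solution with an exponentially small residual

Let $\Theta$ be the Fourier multiplier with a smooth even symbol which equals $1$ for $|k|\le k_*$ and vanishes for $|k|\ge k^*$. We first solve the truncated problem
$$H=\Theta\Gamma\,[Q(H)-G_\ell].\tag{12}$$
Put $H=\delta^2\tilde H(X,y)$, and let $K=k/\delta$ be the variable dual to $X$. Choose $d'<d$ and $\gamma_1$ with $\gamma+110\gamma'<\gamma_1<d'k_*$. We work with reversible fields in the Banach algebra with norm
$$\sum_{j\le2}\int e^{d'|K|}\,\|\partial_K^j\hat H(K)\|_{H^3(D)}\,dK.$$
It contains $f,p,q,q'$, by a shift of contour.

By (11), the symbol of $\delta^2\Theta\Gamma$ differs by $O(\delta)$, together with two $K$-derivatives, from that of
$$M_0G=H_0\,(1-\alpha\partial_X^2)^{-1}(G,H_0)_{L^2(D)}.$$
Also $\delta^{-4}Q(\delta^2\tilde H)=\frac12D^3W(F_\kappa)[\tilde H,\tilde H]+O(\delta^2)$ in $C^1$ on bounded sets. Thus (12) is an $O(\delta)$ perturbation, in $C^1$, of
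$$\tilde H=M_0\big[\tfrac12D^3W(F_\kappa)[\tilde H,\tilde H]-p(I-\Pi)+2q\Pi\big].$$
By (2), this equation has the solution $fH_0$.

The derivative of the right-hand side at $fH_0$ is $M_0f\mathbb B$, where $\mathbb B=D^3W(F_\kappa)[H_0,\cdot,\cdot]$. It factors through the scalar operator $(1-\alpha\partial_X^2)^{-1}f$. This operator is compact, since convolution with $\hat f$ gains a $K$-derivative and the multiplier gains decay. A fixed vector of $M_0f\mathbb B$ has the form $hH_0$, with $h$ even and $(1-\alpha\partial_X^2-\beta f)h=0$, so it vanishes.

The contraction principle now gives a solution of (12) with $\tilde H=fH_0+O(\delta)$. We denote it by $H_a=\mathcal Dz_a$. For every $j\ge0$,
$$\|\partial_\xi^j(H_a-\delta^2fH_0)\|_{H^3(D)}\le \frac{C_j\delta^{3+j}}{1+\delta^2\xi^2}.\tag{13}$$
The residual of $H_a$ in (4) is $\mathcal D^*G_a$, where $G_a=(1-\Theta)[Q(H_a)-G_\ell]$. This field contains only wavenumbers $|K|\ge k_*/\delta$, and therefore
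$$\sup_\xi\|\partial_\xi^jG_a\|_{H^3(D)}\le C_je^{-\gamma_1/\delta}.\tag{14}$$

**Proof of part (b).** In the non-resonant case, Lemma 2 and the Fredholm alternative show that $\Gamma(k)$ is uniformly bounded on $L^2(D)$ for $|k|\ge k_*$. By (7) and interpolation, for these $k$,
$$\|\Gamma G\|_{H^3(D)}\le C\big(\|G\|_{H^3(D)}+|k|^3\|G\|\big).$$
Together with (11) and $|k|\le|K|$, this gives $\delta^2\Gamma=M_0+O(\delta)$ on the algebra $H^3(\mathbb R_X\times D)$. We repeat the contraction argument in this algebra, with $\Theta$ replaced by the identity. There is now no residual, and the embedding $H^3\subset C^1$ completes the proof. ∎

## 5. The linearised problem

To remove the residual (14), we need a right inverse of the linearised operator with polynomial bounds. Let $\Lambda\ge L/\delta$ and $\chi=(1+\delta^5\xi^2)^{-1/2}$. Consider symmetric, reversible fourth-order tensor fields $B$ such that
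$$\|B-\delta^2f(\delta\xi)\mathbb B\|_{H^3(D)}\le C\delta^3,\qquad \|\partial_\xi^jB\|_{H^3(D)}\le C_j\delta^3\chi^2\Lambda^{j-1}\quad(j\ge1).\tag{15}$$
We use the norms
$$|h|_j=\max_{i\le j}\sup_\xi\|\partial_\xi^ih\|,\qquad |h|_{j,\Lambda}=\max_{i\le j}\Lambda^{-i}\sup_\xi\|\partial_\xi^ih\|.$$
The inner norm here is that of $H^3(D)$ for tensor fields, and that of $\mathbb R\times H^4(D)$ for pairs $(e,w)$. Fix an even cut-off $\varrho$, equal to $1$ for $|\xi|\le L+2$ and to $0$ for $|\xi|\ge L+3$, with derivatives bounded independently of $L$.

**Proposition.** *Fix $n$, and let $\delta$ be small. For every reversible $G$, smooth in $\xi$ with values in $H^3(D)$ and supported in $|\xi|\le L+1$, there is a reversible pair $h$ such that*
$$\mathcal D^*\big((\mathbb A^\delta+B)\mathcal Dh+G\big)=0,\qquad |\varrho h|_{j,\Lambda}\le C\Lambda^8|G|_{j+5,\Lambda}\quad(j\le n).\tag{16}$$

*Proof.* Let $\mathcal Z$ be the real Hilbert space of pairs, not necessarily reversible, with $\langle z,\varphi\rangle=(\mathcal Dz,\mathcal D\varphi)$. Write $H=\mathcal Dz$, so that $\|z\|=\|H\|$. On this space $\mathcal D^*$ is the adjoint of $\mathcal D$.

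The $L^2$ kernel of $1-\alpha\partial_X^2-\beta f$ is at most one-dimensional and contains only odd functions. Let $\Psi$ be a normalised element of it, or $\Psi=0$ if it is trivial. This is a Schwartz function. Put $\psi=\delta^{1/2}\Psi(\delta\xi)$, and define the bounded self-adjoint operator
$$\mathcal Lz=\mathcal D^*\big[(\mathbb A^\delta+B)H+\delta^2(e,\psi)\psi\,\Pi\big].$$
It commutes with the reflection. The added rank-one term vanishes on reversible pairs.

*Step 1. Long waves.* Since $\mathcal D^*\mathcal D$ is the identity, the definition of $\Gamma$ gives
$$\Theta H=\Theta\Gamma\big[BH+\delta^2(e,\psi)\psi\Pi-\mathcal D\mathcal Lz\big].$$
By (11) and (15),
$$\Theta H=\mathcal KH+O\big(\delta\|z\|+\delta^{-2}\|\mathcal Lz\|\big),\qquad \mathcal KH=M_0\big[f\mathbb BH+(e,\psi)\psi\Pi\big].$$
In the variable $X$, the operator $\mathcal K$ is compact on $L^2$ and independent of $\delta$. Its adjoint gains an $X$-derivative, so $\|\mathcal K(1-\Theta)\|=O(\delta)$.

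If $H=\mathcal KH$, then $H=hH_0$ and $(1-\alpha\partial_X^2-\beta f)h=(h,\Psi)\Psi$. Pairing with $\Psi$ gives $(h,\Psi)=0$, and then $h=0$. Hence $1-\mathcal K$ is invertible, and
$$\|\Theta z\|\le C\big(\delta\|z\|+\delta^{-2}\|\mathcal Lz\|\big).\tag{17}$$

Let $\mathcal E(z)=(\mathbb AH,\,w_\xi\otimes\mathbf e_x-\frac12H)$. We integrate (10) over $|k|\ge k_*$, use (17) for the remaining wavenumbers, and note that $\mathcal L-\mathcal D^*\mathbb A\mathcal D=O(\delta^2)$. With a smaller $\eta$, this yields
$$\eta\|z\|^2\le\sigma\mathcal E(z)+C\delta^{-4}\|\mathcal Lz\|^2.\tag{18}$$

*Step 2. Weights.* We have
$$\mathcal D(\chi z)=\chi H+\chi'w\otimes\mathbf e_x,\qquad |\chi'|\le\delta^{5/2}\chi,\qquad \|(\chi^{\pm1}-1)\psi\|=O(\delta^3).$$
Comparing $\langle\mathcal L(\chi z),\varphi\rangle$ with $\langle\mathcal Lz,\chi\varphi\rangle$, and using the Poincaré inequality on $D$, we find
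$$\|\mathcal L(\chi z)\|\le C\|\mathcal Lz\|+C\delta^{5/2}\|\chi H\|.\tag{19}$$

Let $\omega=1+\int_{-\infty}^\xi\chi^2d\xi$, so that $1\le\omega\le C\delta^{-5/2}$. If $z_\xi\in\mathcal Z$, the symmetry of $\mathbb A^\delta+B$ and integration by parts give
$$\langle\mathcal Lz,\omega z_\xi\rangle=\big(\chi^2(\mathbb A^\delta+B)H,\ w_\xi\otimes\mathbf e_x-\tfrac12H\big)-\tfrac12(\omega B_\xi H,H)-\delta^2(e,\psi)\big((\omega\psi)_\xi,e\big).$$
By (15), $\omega|B_\xi|\le C\delta^{1/2}\chi^2$. The last term is also $O(\delta^{1/2})\|\chi H\|^2$. Thus
$$\langle\mathcal Lz,\omega z_\xi\rangle=\mathcal E(\chi z)+O(\delta^{1/2})\|\chi H\|^2.\tag{20}$$

*Step 3. Vanishing viscosity.* For $0<\varepsilon\le\delta^5$, consider
$$\mathcal Lz+\sigma\varepsilon z_\xi=g.\tag{21}$$
Take the inner product with $\sigma\omega z_\xi$. The viscous term contributes
$$\varepsilon(\omega H_\xi,H_\xi)+\varepsilon(\chi^2H_\xi,w_\xi\otimes\mathbf e_x)\ge\tfrac12\varepsilon\|z_\xi\|^2-C\varepsilon\|\chi H\|^2.$$
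Apply (18) to $\chi z$, and use (19) and (20). The resulting terms $\delta^{-4}\varepsilon^2\|z_\xi\|^2$ and $\delta^{1/2}\|\chi H\|^2$ can be absorbed, so
$$\|\chi H\|^2+\varepsilon\|z_\xi\|^2\le C|\langle g,\omega z_\xi\rangle|+C\delta^{-4}\|g\|^2.\tag{22}$$

In particular $\|z_\xi\|\le C_{\delta,\varepsilon}\|g\|$. By (17) and $\|(1-\Theta)z\|\le C\|z_\xi\|$, the same bound holds for $\|z\|$. So the closed operator $\mathcal L+\sigma\varepsilon\partial_\xi$ is bounded below. Its adjoint $\mathcal L-\sigma\varepsilon\partial_\xi$ is its conjugate by the reflection, and is bounded below too. Hence (21) is uniquely solvable.

Take $g=-\mathcal D^*G$. Equation (21) shows inductively that all $\xi$-derivatives of $z$ lie in $\mathcal Z$. Integrating by parts in (22), we obtain, uniformly in $\varepsilon$,
$$\|\chi H\|\le C\delta^{-5/2}\big(\|G/\chi\|+\|G_\xi/\chi\|\big).\tag{23}$$

*Step 4. Axial derivatives.* The pair $\partial_\xi^jz$ solves (21) with $G$ replaced by
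$$\partial_\xi^jG+[\partial_\xi^j,B]H+\delta^2\big[(e,\psi)\partial_\xi^j\psi-(\partial_\xi^je,\psi)\psi\big]\Pi.$$
Put $N_j=\|\chi\partial_\xi^jH\|$. By (15) and (23),
$$N_j\le C\delta^{-5/2}\big(\|\partial_\xi^jG/\chi\|+\|\partial_\xi^{j+1}G/\chi\|\big)+C\delta^{1/2}\sum_{i\le j}\Lambda^{j-i}N_i.$$
For $j\le n+4$ and small $\delta$ the sum can be absorbed, which gives
$$\max_{i\le j}\Lambda^{-i}N_i\le C\delta^{-5/2}L^{3/2}\Lambda\,|G|_{j+1,\Lambda}.$$

Take a weak limit as $\varepsilon\to0$, and let $h=(e,w)$ be its reversible part. The rank-one term drops out, so $h$ solves the equation in (16). From now on $H=\mathcal Dh$. The one-dimensional Sobolev inequality gives
$$\max_{i\le j}\Lambda^{-i}\sup_{|\xi|\le L+3}\|\partial_\xi^iH\|_{L^2(D)}\le C\Lambda^{9/2}|G|_{j+2,\Lambda}.\tag{24}$$

*Step 5. Transverse derivatives.* Put $\Sigma=(\mathbb A^\delta+B)H+G$. On each cross section, for $\varphi\in V_0$,
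$$((\mathbb A+B)\nabla_yw,\nabla_y\varphi)=-((\mathbb A^\delta+B)(H\Pi)+G,\nabla_y\varphi)+(\Sigma_\xi\mathbf e_x,\varphi).$$
Since $|B|_{j,\Lambda}=O(\delta^2)$, a Neumann series extends (7) to this problem and its $\xi$-derivatives. Moreover, $H\Pi=(e\,\mathbf e_x+w_\xi)\otimes\mathbf e_x$ is controlled in $H^{i+1}(D)$ by $H$ and $H_\xi$ in $H^i(D)$. Each gain of one $y$-derivative therefore costs one $\xi$-derivative, that is, a factor $C\Lambda$. Three such steps applied to (24) prove (16). ∎

## 6. Construction of the exact solution

We now prove part (a). Put $\tau=e^{-\gamma/\delta}$, and look for a solution $z_a+\tau z$ of (4). The equation becomes $\mathcal D^*\Phi(\mathcal Dz)=0$, where
$$\Phi(H)=\tau^{-1}G_a+\mathbb A^\delta H+\tau^{-1}\big[Q(H_a+\tau H)-Q(H_a)\big].$$

To measure residuals, define $\mathcal PG=(G,\Pi)\Pi+\nabla_y\hat w$ on each cross section, where $\hat w\in V_0$ solves
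$$(\nabla_y\hat w,\nabla_y\varphi)=(G,\nabla_y\varphi)-(G_\xi\mathbf e_x,\varphi),\qquad\varphi\in V_0.$$
The operator $\mathcal P$ is local in $\xi$, and $|\mathcal PG|_j\le C|G|_{j+1}$. It fixes its range, which is preserved by multiplication by functions of $\xi$. Also, $\mathcal PG=0$ on an interval if and only if $\mathcal D^*G=0$ there. So it suffices to solve
$$\mathcal N(z):=\mathcal P\Phi(\mathcal Dz)=0\quad\text{for }|\xi|\le L.$$

Set $\Lambda_0=L/\delta$, $\Lambda_{i+1}=\Lambda_i^{3/2}$, $\mathcal I_i=\{|\xi|\le L+2^{-i}\}$ and $z_0=0$. Let $\epsilon_i$ be the norm $|\mathcal N(z_i)|_7$ taken over $\mathcal I_i$. We construct reversible pairs $z_i$, with Fourier support in $|k|\le\Lambda_i$, such that
$$|z_i|_2\le1,\qquad\epsilon_i\le\Lambda_i^{-110}.\tag{25}$$
For $i=0$ this follows from (14), since $\gamma_1-\gamma>110\gamma'$.

Assume (25), and write $\Lambda=\Lambda_i$, $\Lambda'=\Lambda_{i+1}$. Bernstein's inequality gives $|\mathcal Dz_i|_j\le C_j\Lambda^{j-1}$ for $j\ge1$. Since $\tau L^2\le\delta^3$, it follows from (13) that
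$$B=Q'(H_a)+\varrho\,\big[Q'(H_a+\tau\mathcal Dz_i)-Q'(H_a)\big]$$
satisfies (15), with constants independent of $i$.

Let $G$ be $\mathcal N(z_i)$ multiplied by an even cut-off which equals $1$ on $\mathcal I_{i+1}$ and is supported in $\mathcal I_i$. The $j$-th derivative of this cut-off is $O(2^{ij})=O(\Lambda^j)$. Hence, with $n=400$,
$$|G|_{7,\Lambda}\le C\epsilon_i,\qquad |G|_{n+5,\Lambda}\le C\Lambda.$$
The Proposition provides $\tilde h=\varrho h$ with
$$\mathcal N'(z_i)\tilde h=-\mathcal N(z_i)\ \text{ on }\mathcal I_{i+1},\qquad |\tilde h|_2\le C\Lambda^{10}\epsilon_i,\qquad |\tilde h|_n\le C\Lambda^{n+9}.$$

Let $S$ be a smooth even Fourier cut-off, equal to $1$ for $|k|\le\Lambda'/2$ and supported in $|k|\le\Lambda'$. Put $z_{i+1}=z_i+S\tilde h$. The increments satisfy $|S\tilde h|_2\le C\Lambda_i^{-100}$. Their sum is less than $1$ for small $\delta$, which proves the first bound in (25). Further,
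$$|S\tilde h|_9\le C\Lambda'^{\,7}|\tilde h|_2\le C\Lambda^{20.5}\epsilon_i,\qquad |(1-S)\tilde h|_9\le C\Lambda'^{\,9-n}|\tilde h|_n\le C\Lambda^{22.5-n/2}.$$

On $\mathcal I_{i+1}$ we have
$$\mathcal N(z_{i+1})=\big[\mathcal N(z_i+S\tilde h)-\mathcal N(z_i)-\mathcal N'(z_i)S\tilde h\big]-\mathcal N'(z_i)(1-S)\tilde h.$$
Along the segment from $z_i$ to $z_{i+1}$, the coefficients $\Phi'$, $\Phi''$ and their first eight $\xi$-derivatives are $O(\Lambda'^{\,7})$. Therefore
$$\epsilon_{i+1}\le C\big(\Lambda^{52}\epsilon_i^2+\Lambda^{33-n/2}\big)\le C\Lambda^{-167}\le\Lambda^{-165}=\Lambda'^{-110}.$$
This closes the induction.

The sequence $z_i$ converges in $|\cdot|_2$ to a pair $z$ with $|z|_2\le1$ and $\mathcal N(z)=0$ for $|\xi|\le L$. Since $H^4(D)\subset C^2(\bar D)$, the pair $z_a+\tau z$ defines a classical solution of (1). Estimate (3) follows from (13). ∎

## 7. Solitary wave solutions

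Let the lateral surface be free and $\beta\ne0$. Equation (2) has the solution
$$f=\frac3\beta\,\mathrm{sech}^2\frac{X}{2\sqrt\alpha},\qquad d=\pi\sqrt\alpha.$$
The kernel of its linearisation is spanned by the odd function $f'$, so the Theorem applies.

Take $\kappa=0$ and return to dimensional variables, with radius $R$, density $\rho$ and Young modulus $E$. For every sufficiently small amplitude $A$ with $A\beta_1>0$, we obtain an exact travelling wave with
$$v^2=c^2+\frac{A\beta_1}{3\rho},\qquad \frac{\partial U}{\partial x}=A\,\mathrm{sech}^2\Big[\sqrt{\frac{A\beta_1}{6\nu^2ER^2}}\,(x-vt)\Big]+O(|A|^{3/2}).$$
This confirms, within the full problem, the speed, width and polarity of the small-amplitude soliton of [5]. Here $\delta^2=A\beta_1/(3E)$.

In the resonant cases, the exponent $\gamma$ in (3) may be any number below $\pi|\nu|k_1/\sqrt2$. For $\nu>-1/2$, which includes polystyrene, Lemma 1 gives the explicit bound
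$$\frac{\pi|\nu|k_1}{\sqrt2}>\frac{\pi|\nu|\,j_1}{\sqrt{2+4\nu}}.$$
In the range $1-\sqrt3<\nu<-1/2$, part (b) gives a true solitary wave of finite energy.

In non-dimensional variables, consider the finite rod $|x|\le L/2$ for $|t|\le L/(4v)$. The wave of part (a) is an exact motion of this rod which keeps its shape throughout. By (3), the additional tractions at its ends are $O(L^{-2})$.

The pulse is not sustained from a distance. Let $\tilde u$ be any $C^2$ motion of the infinite rod, with bounded first and second derivatives, sufficiently small $|\nabla\tilde u|$, and the same lateral load. Suppose that its initial displacement and velocity agree with those of our wave for $|x|\le L$. Then $\tilde u=u$ for $|x|+Mt<L$, $t\ge0$, where $M\ge v$ depends only on the material.

Indeed, $Y=\tilde u-u$ solves $Y_{tt}=\operatorname{div}(\bar{\mathbb A}\nabla Y)$ with zero traction, up to bounded sources supported in $|x-vt|\ge L$. Here $\bar{\mathbb A}$ is symmetric, Lipschitz and close to $D^2W(I)$. For $s\ge1$ and a large fixed $C_0$, Korn's second inequality [16] shows that
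$$\mathcal Y(t)=\int e^{-2s(|x|+Mt)}\big(|Y_t|^2+\bar{\mathbb A}\nabla Y:\nabla Y+C_0s^2|Y|^2\big)$$
controls the weighted norms of $Y_t$, $\nabla Y$ and $sY$. Differentiation gives
$$\mathcal Y'\le(-2sM+Cs+C')\,\mathcal Y+C'e^{-2sL},$$
where $C$ depends only on the material and $C'$ is independent of $s$. Also $\mathcal Y(0)\le C's^2e^{-2sL}$. Taking $M\ge C$ and letting $s\to\infty$ proves the claim.

## 8. Conclusions

We have shown that non-degenerate pulses of the forced Boussinesq-type equation for a pre-stretched rod correspond to exact travelling waves of three-dimensional nonlinear elasticity. They persist for exponentially long times in spite of infinitely many resonances, and for all time in the non-resonant range of Poisson ratios.

The result concerns travelling waves and does not assert their stability. In the resonant cases we have not shown that the ripples are non-zero, or that the waves continue to the whole line. The three exceptional Poisson ratios are not covered, and the smallness threshold for $\delta$ is not explicit.

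## Appendix A. Proof of Lemma 2

Inequality (10) is stable under small changes of $\mathbb A$, and negative $k$ follow by conjugation. So we take $\kappa=0$ and $k\ge k_*$.

Consider any sequence of wavenumbers and profiles with $\|\nabla_ku\|=1$ and $[z]_k\to0$. It suffices to show that $\liminf\sigma\mathcal E_k>0$, and that no such sequence exists in case (ii). A diagonal argument then gives $\eta>0$ such that $[z]_k\le\eta\|H\|$ implies $\sigma\mathcal E_k\ge\eta\|H\|^2$. Since $|\mathcal E_k|\le C\|H\|^2$, this implies (10).

If $k$ stays bounded, (6) and Rellich's theorem give a subsequence converging strongly to a resonant mode, and Lemma 1 applies. Suppose now that $k\to\infty$.

*The boundary layer carries no energy.* Put $t=k(1-r)$. The functions $k^{1/2}(U,V)(1-t/k)$ are bounded in $H^1(0,k/2)$. Any local weak limit belongs to $H^1(0,\infty)$ and solves the traction-free half-space problem with wavenumber $1$ and speed $c$. Such a limit is zero:

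- For $\nu>-1/2$, only the dilatational partial wave decays, and its shear traction is non-zero because $a>0$.
- For $\nu<-1/2$, the Rayleigh determinant is $(1+\hat b^2)^2-4a\hat b=2a[(1-\nu)a-2\hat b]$, which is non-zero by (9).

Hence $k\|u\|_{L^2(t<2)}\to0$. Let $\phi(t)$ be a smooth cut-off equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. Testing with $\phi^2u$ gives $(\mathbb A\nabla_k(\phi u),\nabla_k(\phi u))\to0$. By (6), $\|\nabla_k(\phi u)\|\to0$. We may therefore replace $u$ by $(1-\phi)u$ and extend it by zero to $\mathbb R^2$.

*The interior.* Take the Fourier transform in $y$, and let $\mathbf p=(k,\mathbf k_\perp)$. The symbol of the form is
$$\mathsf M(\mathbf p)=(\mu|\mathbf p|^2-c^2k^2)I+(\lambda+\mu)\,\mathbf p\otimes\mathbf p.$$
Testing with the field whose transform is $|\mathbf p|^{-2}\mathsf M\hat u$ shows that $\int|\mathbf p|^{-2}|\mathsf M\hat u|^2\,d\mathbf k_\perp\to0$.

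For $\nu<-1/2$ we have $\mathsf M\ge(\mu-c^2)|\mathbf p|^2I$ with $\mu>c^2$. This contradicts $\|\nabla_ku\|\to1$.

For $\nu>-1/2$ we have $c_s<c<c_l$. Thus $\mathsf M\hat u=0$ with $\hat u\neq0$ forces $\mathbf p\cdot\hat u=0$ and $\mu|\mathbf p|^2=c^2k^2$. In that case
$$\tfrac12k\,\partial_k\mathsf M\,\hat u\cdot\bar{\hat u}=-(c^2-\mu)k^2|\hat u|^2<0.$$
By homogeneity and compactness of the unit spheres, there is $\eta>0$ such that, for all $\mathbf p\ne0$ and all $\hat u$,
$$\eta|\mathbf p|^2|\hat u|^2\le-\tfrac12k\,\partial_k\mathsf M\,\hat u\cdot\bar{\hat u}+C|\mathbf p|^{-2}|\mathsf M\hat u|^2.$$
Integrating and using (5), we obtain $\liminf(-\mathcal E_k)\ge\eta$. Since $\sigma=-1$ in this case, the proof is complete. ∎
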